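# Polarization transition through the lasing threshold in broad-area vertical-cavity surface-emitting lasers of finite aperture

Claude

*Autonomous unpublished manuscript*

## Abstract

The off-axis emission of a broad-area vertical-cavity surface-emitting laser (VCSEL) changes its polarization as threshold is approached, either abruptly through an unpolarized state or smoothly. The existing theory assumes an infinite aperture and obtains the smooth case from a rotation inserted by hand. Here both cases are derived from a stochastic Ginzburg–Landau equation with side boundaries. In the short-wavelength limit its far field is found exactly, without Gaussian closure and without assuming that the anisotropies commute. For a square aperture with only the mirror anisotropy, of any strength, the light passes through an unpolarized state if and only if the transverse wave vector lies along a side or a diagonal. For any aperture shape, the boundaries can only delay the transition. Closed formulas give the rotation angle and the minimum degree of polarization. Suppressed and re-entrant transitions are also obtained.

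## I. Introduction

Broad-area VCSELs support many transverse modes and can be regarded as optical billiards [1]. The polarization of their strongly divergent emission is controlled mainly by the distributed Bragg reflectors (DBRs). A DBR reflects TE waves better than TM waves, so an infinite device lases with its polarization perpendicular to the transverse wave vector (the "90-degree rule") [2]. In square devices the lasing polarization locks to the side boundaries instead [3]. The corresponding linear eigenmodes have been studied numerically [4], and aperture shapes are now being designed to control switching above threshold [5].

Schulz-Ruhtenberg *et al.* [6] found that far below threshold the polarization is parallel to the wave vector (the "0-degree rule"), because the DBR transmits TM waves better. With rising current, one of their square devices switched abruptly through an unpolarized state, while the polarization of the other rotated smoothly. Their theory takes the aperture to be infinite, assumes that the evolution matrix commutes with its adjoint, and replaces the fluctuating intensity by its mean. They attributed the smooth transition to the boundaries and modeled it by turning the axes of the evolution matrix through 25°. I know of no later work that derives the transition from the boundaries or determines when each type occurs.

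This work does both, without those three assumptions. It assumes instead that the transverse wavelength is short compared with the aperture and that all modes share one saturable gain. Two techniques are borrowed. Transport of a matrix along rays is familiar from spin relaxation in quantum dots [7,8] and from damped vector waves [9]. The reduction of a global nonlinearity to a linear Volterra equation comes from spherical spin models [10].

The model is defined in Sect. II and the results are stated in Sect. III. They are derived and compared with Ref. [6] in Sect. IV, and Sect. V concludes. The passage from waves to rays is proved in the Appendix.

## II. Model and observables

The aperture $D$ is a bounded plane domain with piecewise smooth boundary. As in Refs. [3,4], the walls reflect ideally and preserve the polarization. The field $\mathbf E=(E_x,E_y)$ is expanded in the $N$ Dirichlet modes of $D$ whose wave numbers lie between $(1-\delta)k$ and $(1+\delta)k$. The projector on these modes is $P$. Gain and mirror parameters are taken as constant across this ring, and

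$$
d\mathbf E=\Big[B-\frac{\lambda_0+\mu I}{2}\Big]\mathbf E\,dt+d\mathbf W,\qquad
B=\frac{iv}{2k}\Delta-\frac12P\,(\mathbf w\cdot\boldsymbol\sigma)\,P. \tag{1}
$$

Here $v$ is the transverse group velocity, $I=\|\mathbf E\|^2/N$, and $\mu>0$ describes saturation. The circular complex noise has covariance $(q/2)P\,dt$ in each polarization. The unsaturated net loss $\lambda_0=\kappa+\kappa_{\rm in}-g$ consists of outcoupling, internal loss and gain. All rates refer to the intensity.

The Pauli matrices are in Stokes order, $\boldsymbol\sigma=(\sigma_z,\sigma_x,\sigma_y)$. The anisotropy $\mathbf w=\mathbf a+i\mathbf b$ acts by multiplication in Fourier space. For a wave vector at angle $\theta$ to the $x$ axis,

$$
\mathbf a=\gamma\mathbf n+a_0\mathbf e_1,\qquad
\mathbf b=\omega\mathbf n+b_0\mathbf e_1,\qquad
\mathbf n=(n_1,n_2,0)=(\cos2\theta,\sin2\theta,0). \tag{2}
$$

The DBR dichroism and birefringence are $\gamma>0$ and $\omega$. Their intracavity counterparts are $a_0$ and $b_0$. The largest total dichroism is $\Gamma=\gamma+|a_0|$.

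TM and TE waves leave through the top mirror at the rates $\kappa+\gamma$ and $\kappa-\gamma$. Its transmission matrix therefore obeys

$$
T^\dagger T\propto1+\varepsilon\,\mathbf n\cdot\boldsymbol\sigma,\qquad \varepsilon=\gamma/\kappa<1 .
$$

Let the intracavity coherence matrix in direction $\theta$ be proportional to $1+\mathbf m\cdot\boldsymbol\sigma$. Taking traces and the determinant of $T(1+\mathbf m\cdot\boldsymbol\sigma)T^\dagger$ gives the contrast $C$ and the degree of polarization $p$ of the output:

$$
C=\frac{I_{\rm TM}-I_{\rm TE}}{I_{\rm TM}+I_{\rm TE}}
=\frac{\varepsilon+\mathbf n\cdot\mathbf m}{1+\varepsilon\,\mathbf n\cdot\mathbf m},\qquad
1-p^2=\frac{(1-\varepsilon^2)(1-|\mathbf m|^2)}{(1+\varepsilon\,\mathbf n\cdot\mathbf m)^2}. \tag{3}
$$

The output is unpolarized exactly when the intracavity matrix is proportional to $(T^\dagger T)^{-1}$:

$$
p=0\iff\mathbf m=-\varepsilon\mathbf n. \tag{4}
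$$

Following Ref. [6], a transition is called *abrupt* if it passes through such a state, and *smooth* otherwise.

## III. The far field and its transition through threshold

Consider the billiard ray that reaches $x\in D$ at time $0$ with direction $\theta$. Let $M_t$ be the propagator, from time $-t$ to time $0$, of the Jones equation

$$
\dot{\mathbf e}=-\tfrac12(\mathbf w\cdot\boldsymbol\sigma)\,\mathbf e
$$

along this ray. For $\lambda>\Gamma$ define

$$
J(x,\theta)=\frac{S_0+\mathbf S\cdot\boldsymbol\sigma}{2}
=\frac q2\int_0^\infty e^{-\lambda t}M_tM_t^\dagger\,dt . \tag{5}
$$

Brackets $\langle\cdot\rangle$ denote the average over $x$. Let $\bar I(\lambda)$ be the average of $S_0$ over both the aperture and the ring, the ray speed being proportional to the wave number.

**(A) The far field.** *Suppose that*

$$
\lambda=\lambda_0+\mu\bar I(\lambda) \tag{6}
$$

*has a root $\lambda>\Gamma$. As $k\to\infty$ with the other parameters fixed, the stationary coherence matrix per mode of Eq. (1), resolved in wave vector, converges weakly to $\langle J\rangle$. Thus $\mathbf m=\langle\mathbf S\rangle/\langle S_0\rangle$. The root exists for every aperture if $\lambda_0\ge\Gamma$. It exists at every pump level for rectangles with sides along $x$ and $y$, and for disks with $a_0=b_0=0$.*

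Since $\bar I$ is decreasing, the root is unique and decreases with the gain $g$. This saturated net loss $\lambda$ serves as the pump parameter from now on. The value $\lambda=\kappa$, at which the saturated gain cancels the internal loss, will be called *net transparency*.

The remaining results concern the limit (A) at the center of the ring. They apply to directions for which almost every backward ray is regular, in the sense of the Appendix. These are almost all directions in general, and all directions in a rectangle or disk. At such directions $\langle J\rangle$ is continuous, by dominated convergence.

**(B) Boundaries can only delay the transition.** *Let $a_0=0$. For every aperture, direction and birefringence,*

$$
C\ \ge\ C_\infty=\frac{\varepsilon(\lambda-\kappa)}{\lambda-\varepsilon^2\kappa}. \tag{7}
$$

*The inequality is strict unless almost every ray of that direction meets the walls only at normal incidence.*

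Here $C_\infty$ is the contrast of the infinite device without intracavity anisotropy, which switches at net transparency.

**(C) Rectangles.** *Take a rectangle of any size with sides along $x$ and $y$, and any $\varepsilon$, $\omega$ and $b_0$. On the axes the polarization is TM or TE, and $p=0$ exactly when $\lambda=\kappa+a_0n_1/\varepsilon$. If $\theta$ is not a multiple of 45° and $a_0\cos2\theta\ge0$, then $p>0$ at every pump level.*

The last condition always holds for $a_0=0$. For $a_0\ne0$ it selects the two sectors around the axis with the lower threshold.

**(D) Squares and disks.** *Let $a_0=b_0=0$. The emission of a square becomes unpolarized at some pump level if and only if $\theta$ is a multiple of 45°. On the axes the switch occurs at $\lambda=\kappa$, and on the diagonals at some $\lambda\in(\gamma,\kappa)$. A disk switches abruptly in all directions at once, also at some $\lambda\in(\gamma,\kappa)$.*

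## IV. Theory and discussion

### A. The coherence matrix

The following bound holds on each ray. *If $|\mathbf a|\le A<\lambda$ along the ray, then*

$$
|\mathbf S|\le\frac A\lambda S_0, \tag{8}
$$

*and the inequality is strict if $\mathbf a$ jumps at some past reflection.*

To prove it, put $\rho(t)=\ln\|M_t\|^2$. Because $\det M_t=1$, the eigenvalues of $M_tM_t^\dagger$ are $e^{\pm\rho}$. The propagator over an interval of length $u$, and its inverse, have squared norm at most $e^{Au}$. Hence $\rho$ is Lipschitz, with $|\dot\rho|\le A$ and $\rho(0)=0$. Equation (5) and an integration by parts give

$$
\lambda|\mathbf S|\le q\lambda\int_0^\infty e^{-\lambda t}\sinh\rho\,dt
=q\int_0^\infty e^{-\lambda t}\dot\rho\cosh\rho\,dt\le AS_0 .
$$

Equality forces $\rho(t)=At$ for all $t$. For each $t$, the intensity of some Jones vector then grows at the maximal rate $A$ throughout $[-t,0]$. Its growth rate is $-\mathbf a\cdot\mathbf u$, where $\mathbf u$ is its unit Stokes vector, so $\mathbf a=-A\mathbf u$ almost everywhere. Since $\mathbf u$ is continuous, $\mathbf a$ cannot jump. This proves the bound.

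Differentiating Eq. (5) along the ray also gives

$$
\dot S_0=q-\lambda S_0-\mathbf a\cdot\mathbf S,\qquad
\dot{\mathbf S}=-\lambda\mathbf S-S_0\mathbf a+\mathbf b\times\mathbf S. \tag{9}
$$

The Stokes parameters are bounded and continuous along rays. Their time derivatives therefore average to zero in any invariant ensemble of rays.

### B. General features

**Arbitrary aperture.** For $a_0=0$, Eq. (8) with $A=\gamma$ gives $\mathbf n\cdot\mathbf m\ge-\gamma/\lambda$. Since $C$ increases with $\mathbf n\cdot\mathbf m$, Eq. (7) follows. A reflection at incidence angle $\chi$, with $|\chi|<\pi/2$, changes $2\theta$ by $\pm4\chi$ modulo $2\pi$. It makes $\mathbf n$ jump unless $\chi=0$, which proves (B).

**Rectangle.** The uniform ensemble on $D$ with the four directions $\pm\theta$, $\pi\pm\theta$ is invariant. Each reflection preserves $n_1$ and reverses $n_2$. Each mirror symmetry of the rectangle conjugates $M_t$ by $\sigma_z$, and so reverses $S_2$ and $S_3$. The four directions thus contribute equally to the averages of $S_0$, $S_1$, $n_2S_2$ and $n_2S_3$. Averaging the equations for $S_0$ and $S_1$ gives two exact sum rules:

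$$
\frac{q}{\langle S_0\rangle}=\lambda+\mathbf a\cdot\mathbf m, \tag{10}
$$

$$
\lambda m_1=-(\gamma n_1+a_0)+\omega n_2m_3 . \tag{11}
$$

On an axis, $\mathbf a$ and $\mathbf b$ are constant along the ray and parallel to each other. Then $\mathbf m=-\mathbf a/\lambda$, and Eq. (4) gives the first part of (C).

Now let $n_1n_2\ne0$ and suppose that $p=0$. By Eq. (4), $m_1=-\varepsilon n_1$ and $m_3=0$. The birefringence drops out of Eq. (11), leaving

$$
\varepsilon\lambda=\gamma+a_0/n_1 .
$$

Along these rays $\mathbf a$ has the constant length $A=(\gamma^2+2\gamma a_0n_1+a_0^2)^{1/2}$ and jumps at every reflection. The strict form of Eq. (8) gives

$$
\varepsilon\lambda=\lambda|\mathbf m|<A .
$$

But $a_0n_1\ge0$ and $|n_1|<1$ imply $\gamma+a_0/n_1\ge A$. This contradiction proves (C). Since Eq. (5) is analytic in $\lambda$, the polarization state in these directions moves smoothly on the Poincaré sphere.

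The sum rules also show that $\lambda>\Gamma$ covers every pump level. Eliminating $m_1$, and using $|m_j|\le1$ and $|a_1|<\lambda$, gives

$$
\frac q{\langle S_0\rangle}\le\lambda-\frac{a_1^2}{\lambda}+(\gamma+|\omega|)\,|n_2| .
$$

At a small angle $\vartheta$ from the axis on which $|a_1|=\Gamma$, the right side is $O(\lambda-\Gamma+|\vartheta|)$, uniformly in the ray speed. Hence $\bar I\to\infty$ as $\lambda\downarrow\Gamma$, and Eq. (6) has a root for every $\lambda_0$.

**Diagonal of the square.** From here to the end of Sect. IV, $a_0=b_0=0$. At $\theta=45°$ one has $\mathbf n(t)=\eta(t)\mathbf e_2$, where $\eta=\pm1$ flips at each reflection and $\eta(0)=1$. All Jones matrices on the ray commute, so $\mathbf m\parallel\mathbf n$ and $\rho=\gamma\,|\int_{-t}^0\eta|$.

For side length $L$, the function $\eta$ has period $\tau=\sqrt2L/v$. The times $t_1,t_2$ since the last hits on the two pairs of walls are independent and uniform on $(0,\tau)$. The time average of $\eta$ is $\bar\eta=1-2|t_1-t_2|/\tau$, which has density $(1+\bar\eta)/2$ on $[-1,1]$.

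Since $|\int_{-t}^0\eta-\bar\eta t|\le2\tau$,

$$
S_0\ge\frac{q\,e^{-2\gamma\tau}}{2(\lambda-\gamma\bar\eta)} .
$$

Thus $\langle S_0\rangle$ diverges as $\lambda\downarrow\gamma$. By Eq. (10), $\mathbf n\cdot\mathbf m\to-1$, and hence $C\to-1$. By (B), $C>0$ for $\lambda\ge\kappa$. So $C$ changes sign in $(\gamma,\kappa)$, and $p=|C|$ vanishes there.

**Disk.** Rotational symmetry makes all directions equivalent, so Eq. (10) holds again. Mirror symmetry gives $\mathbf m\parallel\mathbf n$.

A ray with incidence angle $\chi$ consists of chords of equal duration $t_\chi$. In a frame that turns with the ray, one chord and one reflection give a matrix of determinant 1 and half-trace $\pm\cos2\chi\cosh\zeta$, where $\zeta=(\gamma+i\omega)t_\chi/2$. Because $\sinh\zeta\ne0$, its larger eigenvalue is $\pm\exp[\zeta+O(\chi^2)]$.

The norm of a matrix power is at least the same power of the spectral radius, and incomplete chords cost only a bounded factor. For small $\chi$ it follows that

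$$
S_0\ge\frac{\rm const}{\lambda-\gamma+{\rm const}\cdot\chi^2}.
$$

The density of $\chi$ is $(2/\pi)\cos^2\chi$, so $\langle S_0\rangle$ diverges as $\lambda\downarrow\gamma$, at every ray speed. Equation (6) therefore always has a root. The sign change of $C$ follows as on the diagonal, which completes the proof of (D).

### C. Detailed discussion

**Fast transit.** Take $k\approx3\ \mu{\rm m}^{-1}$, a wavelength of 780 nm and a refractive index of 3.4. Then $v\approx10\ \mu$m/ps, and light crosses the 40 μm aperture of Ref. [6] in about 4 ps. The outcoupling rate quoted there gives $1/\kappa\approx29$ ps. At the transition the light is thus reflected many times, which is far from the infinite-aperture regime.

Let therefore $v\to\infty$ in Eq. (5). By Birkhoff's theorem, $\mathbf n(t)$ converges weakly to its time average $\bar{\mathbf n}$ on almost every ray. Solutions of a linear differential equation converge when its bounded coefficients converge weakly, so $M_t\to\exp[-(\gamma+i\omega)t\,\bar{\mathbf n}\cdot\boldsymbol\sigma/2]$. Dominated convergence gives

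$$
S_0\to\frac{q\lambda}{\lambda^2-\gamma^2|\bar{\mathbf n}|^2},\qquad
\mathbf S\to-\frac{q\gamma\,\bar{\mathbf n}}{\lambda^2-\gamma^2|\bar{\mathbf n}|^2}. \tag{12}
$$

In a rectangle, off the axes, the sign of $n_2(t)$ is a product of two square waves with half-periods $\tau_x=L_x/(v|\cos\theta|)$ and $\tau_y=L_y/(v|\sin\theta|)$. Square waves contain only odd harmonics. The product therefore has zero mean unless $\tau_x/\tau_y$ is a ratio of odd integers. Outside this countable set of resonant directions,

$$
\mathbf m=-\frac{\gamma\cos2\theta}{\lambda}\,\mathbf e_1 . \tag{13}
$$

The principal axes inside the cavity are the sides of the rectangle. They are turned by exactly $\theta$ from the TM/TE basis, and the dichroism is reduced by the factor $|\cos2\theta|$. This derives the rotation imposed in Ref. [6], whose authors observed that their 25° roughly matched the angle of the wave vector. It also extends the boundary locking of Ref. [3] to the emission below threshold.

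With $y=\kappa/\lambda$, Eqs. (3) and (13) give

$$
1-p^2=(1-\varepsilon^2)\frac{1-\varepsilon^2n_1^2y^2}{(1-\varepsilon^2n_1^2y)^2}.
$$

For $n_1\ne0$, the derivative with respect to $y$ has the sign of $1-y$. The degree of polarization is thus smallest at net transparency, where

$$
p_{\min}=\frac{\varepsilon\,|\sin2\theta|}{\sqrt{1-\varepsilon^2\cos^22\theta}} . \tag{14}
$$

If $T$ introduces no retardance, the linear Stokes parameters of the output in the TM/TE basis are proportional to $\big(1-yn_1^2,\ \sqrt{1-\varepsilon^2}\,yn_1n_2\big)$. The polarization angle $\varphi$ therefore obeys

$$
\tan2(\varphi-\theta)=\frac{\sqrt{1-\varepsilon^2}\;\kappa\sin2\theta\cos2\theta}{\lambda-\kappa\cos^22\theta}. \tag{15}
$$

For $0<\theta<45°$ and small $\varepsilon$, the angle rises monotonically from $\theta$. It passes close to 45° at net transparency and comes close to 90° at threshold.

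On the diagonal of the square, Eq. (12) must be averaged over $\bar\eta$. Put $\tanh\beta=\gamma/\lambda$. The average gives $\langle S_0\rangle=q\beta/\gamma$, and Eq. (10) gives $\mathbf n\cdot\mathbf m=1/\beta-\coth\beta$. The Langevin function $\coth\beta-1/\beta$ increases from 0 to 1, so there is exactly one switch, at

$$
\coth\beta-\frac1\beta=\varepsilon,\qquad
\lambda=\gamma\coth\beta=\frac\kappa3\,[1+O(\varepsilon^2)] . \tag{16}
$$

**Suppression.** In an ergodic billiard, $\bar{\mathbf n}=0$ for almost every ray. The same holds in a polygon whose angles are rational multiples of $\pi$ with least common denominator $\nu\ge3$, such as the equilateral triangle. For almost every $\theta$, measured from a side, a ray there spends equal times in the directions $\pm\theta+2\pi j/\nu$ [11], and $\mathbf n$ sums to zero over them.

For these apertures Eq. (12) gives $\mathbf m\to0$ at every fixed $\lambda>\gamma$. In the fast-transit limit the 0-degree rule survives over the whole range in which the infinite device is below threshold.

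**Re-entrance.** Return to a rectangle with finite transit time. Let $\gamma$ and $\omega$ be $O(\varepsilon)$ at fixed $\kappa$ and $\lambda$. Expanding Eq. (5) gives

$$
\mathbf m=-\gamma\int_0^\infty e^{-\lambda t}\langle\mathbf n(-t)\rangle\,dt+O(\varepsilon^2).
$$

The two square waves have independent uniform phases. Their autocorrelations are $\Lambda(t/\tau_x)$ and $\Lambda(t/\tau_y)$, where $\Lambda$ has period 2 and $\Lambda(u)=1-2|u|$ for $|u|\le1$. Without retardance in $T$, the normalized output Stokes vector is

$$
\varepsilon\Big(n_1\big[1-\kappa/\lambda\big],\ n_2\big[1-\kappa G(\lambda)\big],\ 0\Big)+O(\varepsilon^2),\qquad
G=\int_0^\infty e^{-\lambda t}\Lambda\Big(\frac t{\tau_x}\Big)\Lambda\Big(\frac t{\tau_y}\Big)dt. \tag{17}
$$

Take sides $L$ and $2L$ and $\theta=45°$, so that $\tau_x=\tau$, $\tau_y=2\tau$, and $\mathbf m\parallel\mathbf n$ exactly. The product of the two $\Lambda$ factors is at least $1-3t/\tau$, which gives $G(6/\tau)\ge\tau/12$. The product is also even and periodic with zero mean, so $G\to0$ as $\lambda\to0$.

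If $\kappa\tau>12$ and $\varepsilon$ is small enough, $C$ is therefore positive for $\lambda\ge\kappa$, negative at $\lambda=6/\tau$, and positive again at a smaller $\lambda>\gamma$. The emission switches abruptly from TM to TE and back.

**Relation to experiment.** In Ref. [6] the device emitting close to an axis switched abruptly, and the one emitting about 25° from an axis rotated smoothly. This agrees with (C) and (D). At 25°, Eq. (14) predicts a shallow dip of $p$, from at most $\varepsilon$ to about $0.77\varepsilon$, whereas Ref. [6] reports no dip. I have not fitted the data.

The limit (A) comes without an error estimate at finite $kL$, which is of order 100 in those devices. Mode discreteness may matter there, particularly for resonant results such as Eq. (16). The model also omits inhomogeneous pumping, hole burning and carrier spin, and it does not explain which wave vectors lase in a given device.

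## V. Conclusion

In the short-wavelength limit, the far-field polarization of a finite VCSEL with shared gain saturation is an average of Jones matrices over billiard rays. This gives a complete classification for the square with DBR anisotropy of any strength. The transition is abrupt on the axes and diagonals, and the light never becomes unpolarized in any other direction. The rotation angle that previously had to be inserted is the angle between the wave vector and the side.

Several predictions could be tested by angle-resolved polarimetry on a single square device. For fast transit and nonresonant directions, the minimum of $p$ occurs at the current at which the axes switch, and its value follows Eq. (14). The diagonals switch later, at about one third of the net loss. Other aperture shapes can suppress the transition or make it re-entrant.

## Appendix: From the Ginzburg–Landau equation to rays

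### 1. The linear propagator

Put $h=1/k$ and let $\xi$ be the wave vector in units of $k$. Let $\mathcal S=D\times\{1-\delta<|\xi|<1+\delta\}$ have volume $V$. Fields are extended by zero outside $D$. Let $\phi_z$, with $z=(x,\xi)$, be the normalized Gaussian wave packet of width $\sqrt h$. These packets resolve the identity with the measure $dz/(2\pi h)^2$.

Two published results are used.

- Weyl's law states that $(2\pi h)^2N\to V$.
- The Egorov theorem for billiards [12,13] concerns *regular* rays, which meet the boundary transversally, away from corners, and finitely often in finite time. Almost all rays are regular. Along a regular ray with interior end points, the Dirichlet propagator $U(t)=e^{ivht\Delta/2}$ transports phase-space localization by the billiard flow $z\mapsto z_t$.

For $z\in\mathcal S$, the packet $\phi_z$, smoothly cut off near the boundary, is an approximate eigenfunction of $-h^2\Delta$ with eigenvalue $|\xi|^2$ and error $O(\sqrt h)$. By the spectral theorem, $\|(1-P)\phi_z\|\to0$. The Egorov theorem then gives, for almost all $z$ and $t$,

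$$
\big\|[f(-ih\nabla)-f(\xi_t)]\,U(t)P\phi_z\big\|\to0 \tag{A1}
$$

for every bounded $f$ that is continuous at $\xi_t$.

Moreover, $\int\|P\phi_z\|^2dz=(2\pi h)^2N\to V$. The region $\mathcal S$ alone contributes $V$ in the limit, so the rest of phase space contributes nothing. For uniformly bounded scalar operators $Q=PQP$,

$$
\frac1N\operatorname{tr}Q=\frac1V\int_{\mathcal S}(\phi_z,Q\phi_z)\,dz+o(1). \tag{A2}
$$

Let $\psi(t)=U(t)P\phi_z\otimes\mathbf e(t)$, where $\mathbf e(t)$ solves the Jones equation along the ray. Then

$$
\dot\psi-B\psi=\tfrac12P\,[\mathbf w(-ih\nabla)-\mathbf w(\xi_t)]\cdot\boldsymbol\sigma\,\psi .
$$

On finite time intervals the right side is bounded, and by Eq. (A1) it tends to zero for almost every $t$. Since $\|e^{Bt}\|^2\le e^{\Gamma t}$, Duhamel's formula gives $e^{Bt}\psi(0)=\psi(t)+o(1)$.

A far-field observable has the form $O=Pf(-ih\nabla)P\otimes\sigma_j$, with $f$ real and continuous, $|f|\le1$, $j=0,\dots,3$ and $\sigma_0=1$. Equation (A2), followed by the volume-preserving substitution $z\mapsto z_t$, yields

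$$
K_O(t):=\frac q{2N}\operatorname{tr}\big(e^{B^\dagger t}Oe^{Bt}\big)\ \to\
\frac q{2V}\int_{\mathcal S}f\,\operatorname{tr}(\sigma_jM_tM_t^\dagger)\,dz .
$$

Because $|K_O|\le qe^{\Gamma t}$, dominated convergence gives, for $\lambda>\Gamma$,

$$
\int_0^\infty e^{-\lambda t}K_O\,dt\ \to\ \frac1V\int_{\mathcal S}fS_j\,dz . \tag{A3}
$$

For the identity observable, $K_1$ has a positive limit $K$ whose Laplace transform is $\bar I(\lambda)$.

### 2. The saturation

Equation (1) is finite-dimensional, has nondegenerate noise, and has the Lyapunov function $I$. It therefore has a stationary solution. Itô's formula for $I$ gives

$$
\mu\,\mathbb E I^2\le q+(\Gamma-\lambda_0)\,\mathbb EI ,
$$

so $\mathbb EI^2$ is bounded uniformly in $N$.

Put $X_O=(\mathbf E,O\mathbf E)/N$ and $Z(t)=\exp\int_0^t(\lambda_0+\mu I)\,du$. Apply Itô's formula on $0\le u\le t$ to

$$
N^{-1}Z(u)\big(e^{B(t-u)}\mathbf E(u),\,Oe^{B(t-u)}\mathbf E(u)\big).
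$$

All drift terms cancel except the noise trace, leaving

$$
Z(t)X_O(t)=F_O(t)+(K_O*Z)(t)+R_O(t). \tag{A4}
$$

Here $*$ is convolution on $[0,t]$. The initial-value term satisfies $|F_O|\le I(0)e^{\Gamma t}$ and $F_1\ge0$. The stochastic integral $R_O(t)$ has quadratic variation at most $N^{-1}qe^{2\Gamma t}\int_0^tZ^2I\,du$.

Fix $t_*$, and stop the process when $\int_0^uI$ reaches a large constant. Before stopping, $Z$ is bounded and the quadratic variation is $O(1/N)$. By stationarity, the probability of stopping before $t_*$ is small uniformly in $N$. Hence $R_O(t_*)$ and $\int_0^{t_*}|R_1|\,dt$ tend to zero in probability.

For $O=1$, Eq. (A4) is a linear equation for $Z$:

$$
\dot Z=\lambda_0Z+\mu\,(K_1*Z+F_1+R_1).
$$

Let $Z_0$ solve $\dot Z_0=\lambda_0Z_0+\mu K*Z_0$ with $Z_0(0)=1$, and put $\tilde Z=Z_0+\mu Z_0*F_1$. Gronwall's inequality shows that $\sup_{[0,t_*]}|Z-\tilde Z|\to0$ in probability. Both functions are at least $e^{\lambda_0t}$, so

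$$
X_O(t_*)-\frac{F_O(t_*)+(K_O*\tilde Z)(t_*)}{\tilde Z(t_*)}\to0
\quad\text{in probability.} \tag{A5}
$$

Now let $\lambda$ be the root of Eq. (6). The function $Y=e^{-\lambda t}Z_0$ obeys the renewal equation

$$
Y=e^{-(\lambda-\lambda_0)t}+H*Y,\qquad
H=\mu\,e^{-(\lambda-\lambda_0)t}*\big(e^{-\lambda t}K\big).
$$

The kernel $H$ is nonnegative and decays exponentially. Its integral is $\mu\bar I(\lambda)/(\lambda-\lambda_0)=1$. By the key renewal theorem [14], $Y$ is bounded and tends to

$$
Y_\infty=\Big[(\lambda-\lambda_0)\int_0^\infty tH\,dt\Big]^{-1}>0 .
$$

Consequently $e^{-\lambda t}\tilde Z$ is bounded and tends to $Y_\infty\big(1+\mu\int_0^\infty e^{-\lambda t}F_1\,dt\big)\ge Y_\infty$. Both statements are uniform in $N$ when $I(0)$ is bounded.

Since $\lambda>\Gamma$, the quotient in Eq. (A5) tends to $\int_0^\infty e^{-\lambda t}K_O\,dt$ as $t_*\to\infty$, with the same uniformity. Large values of $I(0)$ have uniformly small probability, and the law of $X_O(t_*)$ does not depend on $t_*$. Letting first $N\to\infty$ and then $t_*\to\infty$ shows that $X_O$ converges in probability to the right side of Eq. (A3).

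Finally, $|X_O|\le I$ and $\mathbb EI^2$ is bounded, so the means converge as well. Together with the existence of the root shown in Sect. IV B, this proves (A). For $\lambda_0\ge\Gamma$ the root exists in any aperture, because $\bar I$ is positive, continuous and decreasing.

## References

[1] K. F. Huang *et al.*, Phys. Rev. Lett. **89**, 224102 (2002).

[2] N. A. Loiko and I. V. Babushkin, J. Opt. B **3**, S234 (2001).

[3] I. V. Babushkin, M. Schulz-Ruhtenberg, N. A. Loiko, K. F. Huang, and T. Ackemann, Phys. Rev. Lett. **100**, 213901 (2008).

[4] I. Babushkin, arXiv:0909.4330.

[5] Z. Yuan, D. Zhang, H.-L. Lin, and A. Danner, arXiv:2608.16597.

[6] M. Schulz-Ruhtenberg, I. V. Babushkin, N. A. Loiko, K. F. Huang, and T. Ackemann, Phys. Rev. A **81**, 023819 (2010); arXiv:0909.3812.

[7] C.-H. Chang, A. G. Mal'shukov, and K. A. Chao, arXiv:cond-mat/0405212.

[8] O. Zaitsev, D. Frustaglia, and K. Richter, arXiv:cond-mat/0506171.

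[9] G. Klein, arXiv:1707.07893.

[10] L. F. Cugliandolo and D. S. Dean, J. Phys. A **28**, 4213 (1995); G. Ben Arous, A. Dembo, and A. Guionnet, Probab. Theory Relat. Fields **120**, 1 (2001).

[11] S. Kerckhoff, H. Masur, and J. Smillie, Ann. Math. **124**, 293 (1986).

[12] S. Zelditch and M. Zworski, Commun. Math. Phys. **175**, 673 (1996).

[13] S. Dyatlov and M. Zworski, arXiv:1204.0284, Appendix A.

[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Chap. XI.
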